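\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}

\title[Normal elementary abelian groups of automorphisms]
{Normal elementary abelian groups of automorphisms of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
K{\i}zmaz recently proved Berkovich's conjecture that a finite nonabelian
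$p$-group $P$ has a noninner automorphism of order $p$. We prove that,
unless $P$ is elementary abelian or extraspecial, $\Aut(P)$ has a normal
elementary abelian $p$-subgroup which is not contained in $\Inn(P)$.
For odd $p$, one can take the group of automorphisms centralizing $F$ and
$P/F$, where $F$ is a suitable characteristic elementary abelian subgroup.
For $p=2$, we determine exactly when this is possible. We also classify the
nonabelian $2$-groups having no noninner involution $\alpha$ with
$[P,\alpha,\alpha]=1$. They are $D_8$, $Q_8$, two groups of order $32$, and
two groups of order $2^j$ for each $j\ge9$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $P$ is a finite $p$-group. Gasch\"utz showed in 1966 that $p$
divides $|\Out(P)|$ if $P$ is nonabelian \cite{Gaschutz}. This theorem has
been strengthened in two directions. By work of Schmid \cite{Schmid} and
M\"uller \cite{Muller}, $\Out(P)$ has a nontrivial normal $p$-subgroup unless
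$P$ is elementary abelian or extraspecial. This gives no bound on the orders
of the automorphisms involved. On the other hand, K{\i}zmaz \cite{Kizmaz} has
proved Berkovich's conjecture \cite[Problem~4.13]{Kourovka} that a nonabelian
$P$ has a noninner automorphism of order exactly $p$. His automorphism depends
on the choice of a normal subgroup, and it need not lie in a normal
$p$-subgroup of $\Aut(P)$. Our first theorem achieves both properties at once,
for every prime: there is a noninner automorphism of order $p$ which commutes
with all of its conjugates.

\begin{mainthm}\label{normal}
Let $P$ be a finite $p$-group which is neither elementary abelian nor
extraspecial. Then $\Aut(P)$ has a normal elementary abelian $p$-subgroup
which is not contained in $\Inn(P)$.
\end{mainthm}

We use the terminology of \cite{Kizmaz}. An automorphism $\alpha$ is
\emph{quadratic} if $[P,\alpha,\alpha]=1$. For a normal elementary abelian
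subgroup $F$ of $P$, let $D_F(P)$ be the group of automorphisms acting
trivially on $F$ and on $P/F$. It is an elementary abelian $p$-group of
quadratic automorphisms, and it is normal in $\Aut(P)$ if $F$ is
characteristic. The subgroup $F$ is \emph{saturated} if $D_F(P)\le\Inn(P)$.
For odd $p$, it is proved in \cite{Kizmaz} that a nonabelian $P$ has an
unsaturated normal elementary abelian subgroup. We show that ``normal'' can
nearly always be replaced by ``characteristic''.

\begin{mainthm}\label{odd}
Let $p$ be odd. A finite nonabelian $p$-group has an unsaturated
characteristic elementary abelian subgroup if and only if it is not
extraspecial of exponent $p$.
\end{mainthm}

For $p=2$, the involution found in \cite{Kizmaz} satisfies
$[P,\alpha,\alpha,\alpha]=1$. It is shown there that it can be chosen
quadratic if $Z(P)$ is noncyclic, and that it cannot for $D_8$. To give the
complete answer, we need the following groups. For $\epsilon\in\{0,1\}$, put
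\[
 M_\epsilon=\langle a,y,e\mid a^8=e^2=1,\ e^a=ea^4,\ e^y=e,\ a^y=ae,\
 y^2=a^{4\epsilon}\rangle .
\]
For a power $m\ge16$ of two, let $R_{m,\epsilon}$ be generated by $a$, $t$
and four commuting involutions $e_1,\dots,e_4$, subject to
\begin{gather*}
 e_1^a=e_1e_2,\qquad e_2^a=e_2e_3,\qquad e_3^a=e_3e_4,\qquad e_4^a=e_4,\\
 e_1^t=e_1e_4,\qquad e_2^t=e_2e_3e_4,\qquad e_3^t=e_3,\qquad e_4^t=e_4,\\
 a^m=e_4,\qquad t^2=a^{m/2}e_1,\qquad (t^{-1}a)^2=(a^{m/2}e_3)^\epsilon .
\end{gather*}
These groups have orders $32$ and $32m$, and their centers have order two
(Section~\ref{sec:exc}). We call a $2$-group \emph{exceptional} if it is a
central product $P_0\circ K$ with identified centers, where $P_0$ is some
$M_\epsilon$ or $R_{m,\epsilon}$, and $K$ is extraspecial or of order two.

\begin{mainthm}\label{two}
Let $P$ be a finite nonabelian $2$-group.
\begin{enumerate}
\item[\textup{(i)}] $P$ has an unsaturated characteristic elementary abelian
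subgroup if and only if it is neither extraspecial nor exceptional.
\item[\textup{(ii)}] $P$ has a quadratic noninner involution if and only if it
is not isomorphic to $D_8$, $Q_8$, $D_8\circ Q_8$, $M_1$ or one of the groups
$R_{m,\epsilon}$.
\end{enumerate}
\end{mainthm}

In particular, a quadratic noninner involution exists as soon as $|Z(P)|>2$.
Our results also show that the obvious necessary condition for the conclusion
of Theorem~\ref{normal} is always sufficient.

\begin{corollary}\label{iff}
Let $P$ be any finite $p$-group. Then $\Aut(P)$ has a normal elementary
abelian $p$-subgroup not contained in $\Inn(P)$ if and only if
$O_p(\Out(P))\ne1$.
\end{corollary}

Before \cite{Kizmaz}, Berkovich's conjecture was known for many special
classes, which are surveyed in \cite{JS}. Much of that work uses derivations
into the characteristic subgroup $Z(\Phi(P))$. Examples are Schmid's treatment
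of regular groups \cite{Schmid80} and the reductions of Deaconescu and
Silberberg \cite{DS} and of Ghoraishi \cite{Ghoraishi}. M\"uller's theorem
\cite{Muller} says that, under the hypothesis of Theorem~\ref{normal}, some
noninner automorphism acts trivially on $P/\Phi(P)$. We too look for $F$ inside
the Frattini subgroup. Outside two easy cases (Lemma~\ref{easy}), the choice
for odd $p$ is as follows.

\begin{mainthm}\label{choice}
Let $p$ be odd. Assume that $Z(P)\le\Phi(P)$ and that $\Phi(P)$ is not both
cyclic and central. Let $E$ be maximal among the characteristic elementary
abelian subgroups of $P$ contained in $\Phi(P)$. Then $E$ or $[E,P]$ is
unsaturated.
\end{mainthm}

We take from \cite{Kizmaz} the Schreier-type inequality for derivations
(Lemma~\ref{schreier}) and the strategy of lifting a transvection of a
saturated subgroup $E$. The new difficulty is that $E$ is only maximal among
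characteristic subgroups. The group $Y$ of elements inducing $D_E(P)$ may
therefore have a large symplectic section $Y/Z(Y)$. In
Section~\ref{sec:structure} we factor out this section before applying the
inequality, and obtain two cases, according as $E$ is free over $P/Y$ or not.
They are treated in Sections~\ref{sec:free} and~\ref{sec:lift}. The main point
in the second case is that an obstruction to lifting would single out a
characteristic line of $Y/Z(Y)$ inside $\Phi(P)$, and the maximality of $E$
forbids this. Sections~\ref{sec:exc} and~\ref{sec:max} complete the case $p=2$.
In Section~\ref{sec:example} we answer a question from
\cite[Section~5]{Kizmaz}: for every odd $p$, a saturated maximal normal
elementary abelian subgroup can fail to be self-centralizing.

\section{Derivations and central factors}\label{sec:der}

Modules are finite right modules over $\F$. We put $x^g=g^{-1}xg$ and
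$[x,g]=x^{-1}x^g$. When a normal elementary abelian subgroup $F$ is viewed as a
module, we write it additively, with $fg=f^g$. A derivation satisfies
$\delta(gh)=\delta(g)h+\delta(h)$. Its restriction to a normal subgroup acting
trivially on the module is an equivariant homomorphism. If $q$ is a power of
$p$, then
\begin{equation}\label{norm}
 \delta(g^q)=\delta(g)(1+g+\dots+g^{q-1})=\delta(g)(g-1)^{q-1}.
\end{equation}
Conversely, if $g$ has order $q$ and $f(g-1)^{q-1}=0$, then $\langle g\rangle$
has a derivation with $\delta(g)=f$.

The rule $\alpha_\delta(g)=g\delta(g)$ gives an isomorphism
$\Der(P/F,F)\to D_F(P)$. Put $d_y(g)=[g,y]$. This is a derivation $P\to F$
whenever $[P,y]\le F$, and $\alpha_\delta$ is inner exactly when $\delta=d_y$
for some $y\in P$. In particular, $\alpha_\delta$ is noninner if $\delta$ takes
a value outside $P'$.

For a finite $p$-group $L$ and an $L$-module $M$, put
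\[
 h_L(M)=\dim H^1(L,M),\qquad
 b_L(M)=\dim\Der(L,M)-\dim M=h_L(M)-\dim M^L .
\]
The next lemma is contained in \cite[Section~2]{Kizmaz}. We recall the proof;
see \cite{Brown} for the cohomological facts used.

\begin{lemma}\label{schreier}
Let $H\le L$.
\begin{enumerate}
\item[\textup{(i)}] We have $b_H(M)\le[L:H]\,b_L(M)$. If equality holds, then
restriction $H^2(L,M)\to H^2(H,M)$ is injective.
\item[\textup{(ii)}] The module $M$ is free if and only if $h_L(M)=0$.
\item[\textup{(iii)}] Let $L=P/J$ and $H=Y/J$, and assume that equality holds
in \textup{(i)}. If a $P$-equivariant homomorphism $J\to M$ extends to a
derivation on $Y$, then it extends to a derivation on $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For modules $B'\le B$ we have $b_L(B)\le b_L(B')+b_L(B/B')$, and equality means
that every derivation into $B/B'$ lifts to $B$. The coinduced module
$T\cong\F[L/H]\otimes M$ has a filtration with $[L:H]$ factors isomorphic to
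$M$, beginning with the canonical copy of $M$. Shapiro's lemma gives
$b_L(T)=b_H(M)$, and the inequality follows. In case of equality,
$H^1(L,T)\to H^1(L,T/M)$ is onto. Hence $H^2(L,M)\to H^2(L,T)=H^2(H,M)$ is
injective.

The injective hull of $M$ is free of rank $\dim M^L$. If $h_L(M)=0$, then (i)
with $H=1$ gives $\dim M\ge|L|\dim M^L$, so $M$ is free. The converse is clear.
In (iii), the obstruction to extending the homomorphism to $P$ is its
transgression in $H^2(L,M)$. This class restricts to zero on $H$, so it is zero
by (i).
\end{proof}

\begin{lemma}\label{factor}
Let $V\le K\le P$ with $|V|=p$, $V\le Z(K)\le Z(P)$ and $[P,K]\le V$. Then
every homomorphism $K/Z(K)\to V$ is induced by $d_k$ for some $k\in K$, and
$P=KC_P(K)$.
\end{lemma}
\begin{proof}
Commutation is a nondegenerate alternating form on the $\F$-space $K/Z(K)$.
This gives the first assertion. For $g\in P$, the map $k\mapsto[k,g]$ is such a
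homomorphism, so $g$ induces an inner automorphism of $K$.
\end{proof}

From now on we write $Z=Z(P)$ and $\Phi=\Phi(P)$.

\begin{lemma}\label{easy}
In each of the following cases, $P$ has an unsaturated characteristic
elementary abelian subgroup.
\begin{enumerate}
\item[\textup{(i)}] $\Phi\ne1$ and $Z\not\le\Phi$.
\item[\textup{(ii)}] $Z=\Phi$ is cyclic and nontrivial, and $P$ is neither an
extraspecial $2$-group nor extraspecial of exponent $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), put $F=\Omega_1(Z\cap\Phi)\ne1$. A homomorphism $P/\Phi\to F$ which is
nontrivial on $Z$ gives an element of $D_F(P)$ moving a central element.

In (ii), $P'=\Omega_1(Z)$ has order $p$, and $p$ is odd or $|Z|\ge4$. Hence
$g\mapsto g^pZ^p$ is a homomorphism $P\to Z/Z^p$. It is nontrivial: for
$|Z|>p$ because $Z=P^pP'$ and $P'\le Z^p$, and for $|Z|=p$ by hypothesis. Let
$C$ be its kernel. Then $C/Z$ is a hyperplane of the symplectic space $P/Z$, so
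$|Z(C):Z|=p$. By the definition of $C$ we can write
$Z(C)=Z\times\langle f\rangle$ with $f$ of order $p$. The subgroup
$F=\Omega_1(Z(C))$ is characteristic of order $p^2$.

Put $C_0=C$ if $p$ is odd. If $p=2$, then $C/Z^2$ is elementary abelian, and we
let $C_0$ be a maximal subgroup of $C$ containing $FZ^2$ but not $Z$. In both
cases $P/C_0$ is cyclic of order $q\ge3$, generated by any $g\notin C$. Since
$(g-1)^2=0$ on $F$, there is a derivation $P/C_0\to F$ with value $f$ at $g$.
As $F\le C_0$ and $f\notin P'$, the subgroup $F$ is unsaturated.
\end{proof}

\begin{lemma}\label{extra}
Let $P$ be extraspecial, and assume that $p=2$ or that $P$ has exponent $p$.
Then every characteristic elementary abelian subgroup is saturated. If
$P\not\cong D_8$, then $O_p(\Out(P))=1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{factor}, the automorphisms which are trivial on $P/Z$ are inner.
Thus $Z$ is saturated and $\Out(P)$ is faithful on $P/Z$. By \cite{Winter}, its
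image contains the symplectic group if $p$ is odd, and it is the orthogonal
group of the squaring form if $p=2$. This action is irreducible unless
$P\cong D_8$. The two four-subgroups of $D_8$ are not characteristic. Both
assertions follow.
\end{proof}

\section{A maximal characteristic elementary abelian subgroup of the Frattini
subgroup}\label{sec:structure}

The following hypothesis and notation are used in
Sections~\ref{sec:structure}--\ref{sec:lift} and~\ref{sec:max}. The group $P$
is nonabelian, $Z\le\Phi$, and $E$ is maximal among the characteristic
elementary abelian subgroups of $P$ contained in $\Phi$. \emph{We assume that
$E$ is saturated.} Put
\begin{gather*}
 V=\Omega_1(Z),\qquad A=EZ,\qquad W=[E,P],\qquad n=\dim E,\qquad z=\dim V,\\
 Y=\{y\in C_P(E):[P,y]\le E\},\qquad N=Z(Y),\qquad Q=P/Y .
\end{gather*}
All these subgroups are characteristic. The maximality of $E$ gives $V\le E$,
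so $C_E(P)=V$.

By saturation, $y\mapsto d_y$ induces an isomorphism $Y/Z\to\Der(P/A,E)$. It
maps $A/Z$ onto the principal derivations. In particular, $Y/Z$ is elementary
abelian and $Y'\le E\cap Z=V$. Every subgroup $J$ with $A\le J\le Y$ is normal
in $P$, and
\begin{equation}\label{count}
 \Der(P/J,E)\cong C_Y(J)/Z,\qquad h_{P/J}(E)=\dim C_Y(J)/A .
\end{equation}
If $z=1$, commutation is a nondegenerate alternating form on $Y/N$.

\begin{lemma}\label{bound}
Put $Z^*=\{y\in P:[P,y]\le V\}$.
\begin{enumerate}
\item[\textup{(i)}] We have $Z^*\le Y$, $C_P(Z^*)=\Phi$ and $N\le\Phi$.
\item[\textup{(ii)}] Let $B$ be a characteristic abelian subgroup of $P$ with
$A\le B\le Y\cap\Phi$. Then $|B:A|\le p^z$, and equality implies $B^p=Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in Z^*$, the map $d_y$ is a homomorphism $P\to V$. Hence $y$ centralizes
$\Phi$, and so $y\in Y$. Conversely, every homomorphism $P\to V$ vanishes on
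$A$, so it equals $d_y$ for some $y\in Z^*$. Thus $C_P(Z^*)=\Phi$ (compare
\cite{Ghoraishi}), and $N\le\Phi$ follows.

In (ii), the maximality of $E$ gives $\Omega_1(B)=E$. Hence $|B:E|=|B^p|$. It
remains to note that $B^p\le Z$ and $|A:E|=|Z|/p^z$.
\end{proof}

The next proposition adapts \cite[Propositions~3.4 and~6.1]{Kizmaz}.

\begin{proposition}\label{structure}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Assume that $N=A$. Then $E$ is a free $Q$-module, and every
$P$-equivariant homomorphism $Y\to E$ extends to a derivation on $P$. If $Y>A$,
then $z=1$.
\item[\textup{(ii)}] Assume that $N>A$. Then $z=1$ and $|N:A|=p$. Let $J/A$ be
any complement to $N/A$ in $Y/A$, and put $G=P/J$ and $U=Y/J$. Then $U$ is
central of order $p$, the group $C_G(E)$ is cyclic, and $b_G(E)=b_U(E)=0$.
Moreover, $E$ is free over every subgroup of order $p$ of $G$ other than $U$.
\end{enumerate}
\end{proposition}
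\begin{proof}
In (i), we have $h_Q(E)=0$ by \eqref{count}. Thus $E$ is free and
$H^2(Q,E)=0$, which gives the extension property. In particular, every
homomorphism $Y/A\to V$ is the restriction of some $d_y$ with $y\in Y$. This
restriction depends only on $yA$. Hence $|Y:A|^z\le|Y:A|$.

In (ii), $Y=NJ$ gives $C_Y(J)=N$. By \eqref{count} and Lemma~\ref{bound}, we
get $b_G(E)=\dim N/A-z\le0$. The group $S=C_G(E)$ contains the nontrivial
central subgroup $U\cong N/A$. If $d$ is the minimal number of generators of
$S$, then
\[
 0\le(d-1)n=b_S(E)\le[G:S]\,b_G(E)\le0 .
\]
Thus $S$ is cyclic and $b_G(E)=0$. It follows that $|U|=p$, $z=1$ and
$b_U(E)=0$. Let $H\ne U$ have order $p$. A derivation on $U\times H$ consists of
a derivation on $H$ and a homomorphism $U\to C_E(H)$. Therefore
$h_H(E)=b_{U\times H}(E)\le0$, and $E$ is free over $H$ by
Lemma~\ref{schreier}.
\end{proof}

\begin{lemma}\label{outer}
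An automorphism $\alpha$ of $P$ of order $p$ with $0<\dim[E,\alpha]<n/2$ is
noninner.
\end{lemma}
\begin{proof}
If $\alpha$ is conjugation by $w$, then $w^p\in Z$ and $w\notin Y$. In both
cases of Proposition~\ref{structure}, $E$ is then free over the group
$\langle wY\rangle$ of order $p$. Hence $\dim[E,w]=n(p-1)/p\ge n/2$.
\end{proof}

\section{The free case}\label{sec:free}

In this section we assume that $N=A$, and we put $q=|Q|$.

\begin{proposition}\label{free}
If $q=1$, then $Z=\Phi$ is cyclic. If $q\ge3$, then $W$ is unsaturated.
\end{proposition}
\begin{proof}
If $q=1$, then $P/Z=Y/Z$ is elementary abelian, so $\Phi=Z$. Also $Y>A$ since
$P$ is nonabelian, so $z=1$.

Let $q\ge3$, and assume first that $Q=\langle aY\rangle$ is cyclic. Then $P/E$
is abelian, so $d_a$ is a derivation $P\to E$. It restricts to $a-1$ on $E$.
The derivation $\delta(g)=d_a(g)(a-1)^{q-2}$ takes values in $W=E(a-1)$. Its
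restriction to $E$ is $(a-1)^{q-1}$, which vanishes on $W$ and has rank $n/q$.
Thus $\alpha_\delta\in D_W(P)$ is noninner by Lemma~\ref{outer}.

Now let $Q$ be noncyclic, and let $\Sigma\in\F Q$ be the sum of its elements.
On the free module $E$, the operator $\Sigma$ has kernel $W$; in particular
$V\le W$. Let $\delta:P\to E$ be a derivation with $\delta(Y)\le V$. If $gY$
has order $\ell$, then $\delta(g^\ell)\in V$, and \eqref{norm} gives
$\delta(g)\Sigma=(q/\ell)\,\delta(g^\ell)=0$. Hence $\delta$ takes values in
$W$. Applying this to the derivations $d_y$, we obtain $[P,Y]\le W$.

Since $Y/Z$ is elementary abelian and $E\cap WZ=W<E$, there is a homomorphism
$\chi$ from $Y$ onto a line of $V$ which vanishes on $WZ$ but not on $E$. It is
$P$-equivariant, so it extends to a derivation $\delta:P\to E$. By the
preceding paragraph, $\alpha_\delta\in D_W(P)$. As
$\dim[E,\alpha_\delta]=1$ and $n\ge4$, Lemma~\ref{outer} applies.
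\end{proof}

In the next proof we use that $|M_\epsilon|=32$, which is checked at the start
of Section~\ref{sec:exc}.

\begin{proposition}\label{indextwo}
If $q=2$, then $P$ is exceptional or has an unsaturated characteristic
elementary abelian subgroup.
\end{proposition}
\begin{proof}
Write $P=\langle a\rangle Y$. Then $P'\le E$ and $W=V$. If $P'\le V$, then
$\Phi\le Z$, although $E\le\Phi$ is not central. Hence there is $y\in Y$ with
$e=[a,y]\notin V$. As $[a,A]\le V$, we have $Y>A$, and so $z=1$. Thus
$V=\langle v\rangle$, $E=\langle e,v\rangle$ and $e^a=ev$. The element $c=a^2$
of $Y$ satisfies $[c,y]=e^ae=v$, so $c\notin A$. Since $P/A$ is abelian and
$Y/A$ has exponent two, $\Phi=\langle c\rangle A$. This group is abelian, so
$c^2$ generates $Z$ by Lemma~\ref{bound}(ii).

Assume that $|Z|\ge4$. Squaring induces a homomorphism $Y\to Z/Z^2$. Its kernel
$C$ is characteristic of index two in $Y$, and it contains $A$ but not $c$. As
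$C/A$ is a hyperplane of the symplectic space $Y/A$, we have
$Z(C)=A\times\langle f\rangle$ for an involution $f$. Hence
$F=\Omega_1(Z(C))=E\langle f\rangle$ is characteristic of order eight. The
group $P/C=\langle aC\rangle$ has order four, and $(a-1)^3=0$ on $F$. So there
is a derivation $P/C\to F$ with value $f\notin P'$ at $a$, and $F$ is
unsaturated.

Assume that $|Z|=2$. Then $a^4=v$ and $y^2=v^\epsilon$. The subgroup
$P_0=\langle a,y\rangle$ satisfies the relations of $M_\epsilon$, and it has
order $32$ because $c$ and $y$ are independent modulo $E$. Its center lies in
$Z(\langle c,y\rangle E)=E$, so it equals $V$. At most $|E|^2=16$ automorphisms
of $P_0$ are trivial on $P_0/E$, and the $16$ inner automorphisms are among
them. As $P'\le E$, it follows that $P=P_0K$ with $K=C_P(P_0)$. Finally, $K\le Y$
gives $\Phi(K)\le V$, and $Z(K)=Z=V$. Thus $P$ is exceptional.
\end{proof}

\section{Lifting a transvection in the nonfree case}\label{sec:lift}

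In this section we assume that $N>A$, and we fix $J$, $G$ and $U$ as in
Proposition~\ref{structure}(ii). The line $V$ is the unique minimal submodule
of $E$, and $h_Q(E)=1$ by \eqref{count}. Hence $E$ is isomorphic to a proper
submodule of $\F Q$. By Lemma~\ref{bound}(ii),
\begin{equation}\label{rigid}
 \text{no characteristic abelian subgroup of $P$ in $Y\cap\Phi$ properly
 contains $N$.}
\end{equation}

\begin{lemma}\label{small}
The group $G$ is noncyclic, and $n\ge3$.
\end{lemma}
\begin{proof}
Suppose that $G=\langle aJ\rangle$, and put $q=|Q|$. Then $a^q\notin J$. As
$n<q$, we have $(a-1)^{q-1}=0$ on $E$. By \eqref{norm}, $d_y(a^q)=0$ for all
$y\in Y$. Thus $a^q$ centralizes $\langle a\rangle Y=P$, contrary to $Z\le J$.

If $p$ is odd, $G$ therefore has a subgroup of order $p$ other than $U$, and so
$p$ divides $n$. Let $p=2$ and $D=C_P(E)$. We claim that $D$ centralizes $N$.
This is clear if $D=Y$. Otherwise $D/J=\langle aJ\rangle$ is cyclic of order at
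least four, and some even power $c$ of $a$ lies in $Y\setminus J$. Each $d_y$
with $y\in Y$ is a homomorphism on $D$, so it vanishes at $c$. Thus $c\in N$
and $N=\langle c\rangle A$, which proves the claim. Hence the elements of
$N\setminus A$ induce nonprincipal derivations of $P/D$, and $E$ is not free
over $P/D$. A faithful module of dimension at most two for a $2$-group is free,
provided its fixed space is a line. So $n\ge3$.
\end{proof}

\begin{proposition}\label{lift}
If $G$ has a noncyclic abelian normal subgroup, then $W$ is unsaturated.
\end{proposition}
\begin{proof}
The group $G$ has a normal elementary abelian subgroup of order $p^2$. If it
does not contain $U$, we replace it by the product of $U$ with one of its
subgroups of order $p$ that is central in $G$. Thus $G$ has a normal subgroup
$U\times\langle tJ\rangle$ of order $p^2$. We have $t^p\in J$ and $[P,t]\le Y$.
So $t-1$ is a $P$-endomorphism of $E$, and $E$ is free over $\langle tJ\rangle$.

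\emph{Step 1: if $e\in E$ and $e(t-1)\in V$, then $e\in W$.}
The submodule $E(t-1)$ has dimension $n(p-1)/p>1$. Hence
$W(t-1)=[E(t-1),P]$ is nonzero, and so it contains $V$. Also
$\ker(t-1)=E(t-1)^{p-1}\le W$. The assertion follows, and it shows that
$V\le W$.

\emph{Step 2: a derivation $\delta:P\to E$ with $\delta(Y)\le V$ and
$\delta(t^p)=0$ takes values in $W$.}
We argue as in \cite[Lemma~4.3(iv)]{Kizmaz}. By \eqref{norm} and freeness,
$\delta(t)\in E(t-1)$. Principal derivations vanish on $Y$ and take values in
$W$, so we may assume that $\delta(t)=0$. Applying $\delta$ to $gt=tg[g,t]$, we
get $\delta(g)(t-1)=\delta([g,t])\in V$. Now use Step~1.

\emph{Step 3: $[P,Y]\le W$.}
The subgroup $Y_1=\{y\in Y:[P,y]\le W\}$ is characteristic in $P$. By Step~2,
it contains $C_Y(t^p)$, and in particular $N$. Taking orthogonal complements in
$Y/N$, we obtain
\[
 N\le C_Y(Y_1)\le C_Y(C_Y(t^p))=\langle t^p\rangle N .
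\]
The last group is abelian and lies in $\Phi$. As $C_Y(Y_1)$ is characteristic,
\eqref{rigid} gives $C_Y(Y_1)=N$. Hence $Y_1=Y$.

\emph{Step 4: the automorphism.}
If $t^p\in A$, then $t^p\in C_E(t)Z\le WZ$. Since $Y/Z$ is elementary abelian,
it follows in any case that $\langle t^p\rangle WZ\cap A=WZ$. Moreover
$E\cap WZ=W<E$. So there is a homomorphism $\chi:Y\to V$ which vanishes on
$\langle t^p\rangle WZ$ but not on $E$. It is $P$-equivariant by Step~3. As
$b_U(E)=b_G(E)=0$, Lemma~\ref{schreier}(iii) extends $\chi|_J$ to a derivation
$\delta:P\to E$. For $y\in Y$ and $g\in P$, Step~3 gives
\[
 \delta(y)g=\delta(y^g)=\delta(y)+\delta([y,g])=\delta(y).
\]
Thus $\delta(Y)\le V$. Also $\delta(t^p)=0$, so $\delta$ takes values in $W$ by
Step~2. Hence $\alpha_\delta\in D_W(P)$. Since $[E,\alpha_\delta]=V$ and
$n\ge3$, this automorphism is noninner by Lemma~\ref{outer}.
\end{proof}

We recall from \cite[Theorem~5.4.10(i)]{Gor} that a noncyclic finite $p$-group
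without noncyclic abelian normal subgroups is a $2$-group, and that it is
generalized quaternion, or dihedral or semidihedral of order at least sixteen.

\begin{proof}[Proof of Theorem~\ref{choice}]
We may assume that $E$ is saturated. If $N=A$, then $W$ is unsaturated by
Proposition~\ref{free}. If $N>A$, then $G$ is noncyclic of odd order, and
Proposition~\ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Lemma~\ref{easy} and Theorem~\ref{choice} cover every nonabelian group which is
not extraspecial of exponent $p$. The converse is part of Lemma~\ref{extra}.
\end{proof}

\section{Two-groups: the exceptional groups}\label{sec:exc}

We first check that the presentations in the introduction do not collapse.
Recall the criterion for cyclic extensions. If $\phi\in\Aut(H)$ fixes $u\in H$
and $\phi^2$ is conjugation by $u$, then $H$ has index two in a group
$\langle H,t\rangle$ in which $t^2=u$ and $t$ induces $\phi$.

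For $M_\epsilon$, let $H=\langle a,e\rangle$ be the modular group of order
sixteen. Its automorphism $a\mapsto ae$, $e\mapsto e$ has order two and fixes
the central element $a^4$. Hence $|M_\epsilon|=32$. We put $c=a^2$, $v=a^4$ and
$E=\langle e,v\rangle=M_\epsilon'$. Note that $c^y=c^{-1}$.

For $R_{m,\epsilon}$, we put $c=a^{m/2}$, $v=e_4$, $E=\langle e_1,\dots,e_4\rangle$
and $X=a-1$, acting on $E$. Then $X^4=0$, and so $X^{m/2-1}=0$. Let
$H=\langle a\rangle E$ be the quotient of $E\rtimes C_{2m}$ in which $a^m=v$. It
has order $16m$, its element $c$ is central of order four, and
\begin{equation}\label{half}
 (a^{\pm1}w)^{m/2}=c^{\pm1}\qquad\text{for all }w\in\langle c\rangle E .
\end{equation}
Put $u_1=ce_1$ and $u_2=(ce_3)^\epsilon$. Given $t^2=u_1$, the last defining
relation is equivalent to $a^t=u_2a^{-1}u_1$. The map prescribed for $t$ on $E$
is an involution which inverts the action of $a$. By \eqref{half}, it extends
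to an automorphism $\phi$ of $H$ with $\phi(a)=u_2a^{-1}u_1$, and
$\phi(c)=c^{-1}$. Then $\phi(u_1)=u_1$ and $\phi(u_2)=u_2^{-1}=u_2^a$, so
\[
 \phi^2(a)=u_2^{-1}u_1^{-1}au_2^{-1}u_1=a^{u_1}.
\]
Hence $|R_{m,\epsilon}|=32m$. The quotient by $E$ is semidihedral for
$\epsilon=0$ and generalized quaternion for $\epsilon=1$. The group is
generated by $t_1=t$ and $t_2=t^{-1}a$, and both $t_1-1$ and $t_2-1$ have rank
two on $E$.

For the rest of this section, $P=P_0\circ K$ is exceptional and
$V=\langle v\rangle$. For both types of $P_0$ we have
\[
 c^2=v,\qquad [P,c]=V,\qquad C_{P_0}(c)=\langle a\rangle E,\qquad
 \Phi=\langle a^2\rangle E .
\]
The group $\langle a\rangle E/E$ is cyclic with involution $cE$, and all
elements of $cE$ have order four. Thus $E=\Omega_1(\langle a\rangle E)=\Omega_1(\Phi)$,
and $E$ is characteristic in $P$. In particular $R_{m,0}\not\cong R_{m,1}$.
The center of $P_0$ lies in $C_{\langle a\rangle E}(a)=\langle a\rangle$ and
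does not contain $c$, so it equals $V$.

\begin{lemma}\label{allsat}
Every normal subgroup $F$ of $P$ contained in $E$ is saturated.
\end{lemma}
\begin{proof}
Let $\delta:P\to F$ be a derivation vanishing on $F$. We first show that
$\delta$ agrees on $P_0$ with $d_w$ for some $w\in P_0$ with $[P,w]\le E$. If
$P_0=M_\epsilon$, there are at most $16$ derivations from
$P_0=\langle a,y\rangle$ to $E$, and the maps $d_w$ supply $16$.

Let $P_0=R_{m,\epsilon}$. Then $F=EX^i$ for some $i$. By \eqref{norm} we have
$\delta(c)=0$, and so
\[
 \delta(e_1)=\delta(t^2)=\delta(t)(t+1)\in F(t+1).
\]
If $i\ge2$, then $F(t+1)=0$. If $i=1$, then $\delta(e_1)\in\{0,e_3+e_4\}$ and
$\delta(e_1)X=\delta(e_2)=0$. If $i=0$, then $e_1\in F$. In all cases
$\delta(e_1)=0$, so $\delta$ vanishes on $\langle c\rangle E$. A derivation
$P_0\to E$ with this property maps $t_j$ into $C_E(t_j)$ for $j=1,2$. Hence
there are at most $16$ of them, and the maps $d_w$ with
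$w\in\langle c\rangle E$ supply $16$.

In both cases $\delta-d_w$ vanishes on $P_0$, so its values lie in
$C_E(P_0)=V$. By Lemma~\ref{factor}, it equals $d_k$ for some $k\in K$. Thus
$\delta=d_{wk}$.
\end{proof}

\begin{lemma}\label{inside}
Every characteristic elementary abelian subgroup of $P$ lies in $E$. If $P$ is
$M_1$ or $R_{m,\epsilon}$, then every normal elementary abelian subgroup lies
in $E$.
\end{lemma}
\begin{proof}
Let $F$ be normal and elementary abelian. If $P_0=R_{m,\epsilon}$, then $P/EK$
has no normal four-subgroup, so $F\le\langle c\rangle EK$. In particular $F$
centralizes $c$, and $F\le E$ if $K=V$. The involutions of $M_1$ lie in
$\langle c,y\rangle E\cong Q_8\times C_2$, hence in $E$. This proves the second
assertion.

Now let $F$ be characteristic. If $P_0=M_\epsilon$, there is an automorphism
$\tau$ of $P$ which fixes $C_P(c)=\langle a\rangle EK$ pointwise and maps $y$
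to $yc$. For $w\notin C_P(c)$, the element $w^{-1}\tau(w)=c$ has order four. So
$F$ centralizes $c$ in this case also.

For $k\in K\setminus V$, let $k^*$ be the one of $k$ and $kc$ which has order
four. Choose $l\in K$ not commuting with $k$. Then
$K_1=\langle k^*,l^*\rangle\cong Q_8$, and $P=K_1C_P(K_1)$ by
Lemma~\ref{factor}. Let $\tau$ be an automorphism of $P$ which has order three
on $K_1$ and is trivial on $C_P(K_1)$. For $w\notin C_P(K_1)$, the element
$w^{-1}\tau(w)$ has order four. Thus $F$ centralizes $k^*$, and hence $k$. We
conclude that $F\le C_P(\langle c\rangle K)=\langle a\rangle E$, and so
$F\le E$.
\end{proof}

\begin{proposition}\label{closure}
An exceptional group $P$ has a noninner involution $\beta$ whose conjugates in
$\Aut(P)$ commute with each other.
\end{proposition}
\begin{proof}
It suffices to find a noninner involution $\beta$ whose actions on $E$ and on
$P/E$ commute with those of all automorphisms of $P$. Indeed, the product of
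two conjugates of $\beta$ then lies in $D_E(P)$. It has order at most two, so
the two involutions commute. In both cases below, $\beta$ is trivial on $K$,
and it induces on $E$ the unique transvection with axis $[E,P]$ and center $V$.
This settles the action on $E$.

For $P_0=M_\epsilon$, let $\beta$ map $a,y,e$ to $a^{-1},y,ev$. This preserves
the relations. It induces inversion on the abelian group $P/E$ of exponent
four, so it is noninner and has the required property.

For $P_0=R_{m,\epsilon}$, let $\beta$ map $a,t,e_1$ to $t^{-2}a,t^{-1},e_1v$
and fix $e_2,e_3,e_4$. The images of $a$ and $t$ act on $E$ as $a$ and $t$ do,
and $\beta|_E$ is a module automorphism. By \eqref{half}, $\beta$ fixes $c$. It
also fixes $t_2$, and $t^{-2}=ce_1v$. Hence $\beta$ preserves the relations. It
inverts $t_1$ and fixes $t_2$, so it is an involution. Every $w\in P$ acts on
$E$ as a power of $a$ or as a conjugate of $t_1$ or $t_2$. Thus $w-1$ never has
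rank one, and $\beta$ is noninner.

On $P/E$, the map $\beta$ is given by $g\mapsto gc^{\theta(g)}$, where
$\theta:P\to\mathbb F_2$ is the homomorphism with $\theta(t_1)=1$,
$\theta(t_2)=0$ and $\theta(K)=0$. Its kernel is the centralizer of $EX/EX^3$,
which is characteristic. Since $cE$ is the only involution of $\Phi/E$, this
map commutes with the action of $\Aut(P)$.
\end{proof}

\section{Two-groups with a quotient of maximal class}\label{sec:max}

We return to the hypotheses of Section~\ref{sec:lift}, with $p=2$ and
$V=\langle v\rangle$. The remaining configuration corresponds to the one in
which \cite[Section~7]{Kizmaz} obtains only $[P,\alpha,\alpha,\alpha]=1$, and we
follow that paper in exploiting a single Jordan block.

\begin{proposition}\label{maxclass}
Assume that $G$ has no noncyclic abelian normal subgroup. Then $P$ is
exceptional or has an unsaturated characteristic elementary abelian subgroup.
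\end{proposition}
\begin{proof}
\emph{Step 1: the quotient $Q$.}
Suppose that $G\cong Q_8=\langle i,j\mid i^2=j^2=(ij)^2\rangle$. As $E$ is a
proper submodule of $\mathbb F_2Q$ and $n\ge3$, it is the augmentation ideal.
So $n=3$ and $W=V$. A derivation from the free group on $i,j$ to $E$ maps
squares into $W$, so the two relations impose at most two linear conditions.
Hence $\dim\Der(G,E)\ge4$, contrary to $b_G(E)=0$.

Thus $G$ is dihedral, semidihedral or generalized quaternion of order
$2m\ge16$. We have $U=Z(G)$, and $Q$ is dihedral of order $m$. Let
$t_1,t_2\in P$ be any lifts of two involutions generating $Q$, and put
$a=t_1t_2$ and $c=a^{m/2}$. Then $aJ$ has order $m$, so $c\in Y\setminus J$.

\emph{Step 2: the elements $c$, $t_1^2$ and $t_2^2$ lie in $N$.}
Suppose that $g^j\in Y$ with $j$ even, and that every automorphism of $P$ maps
$\langle gY\rangle$ to a conjugate subgroup of $Q$. Since $Y/A$ is central of
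exponent two in $P/A$, the coset $g^jA$ is fixed by $\Aut(P)$. Hence
$\langle g^j\rangle N$ is characteristic, and $g^j\in N$ by \eqref{rigid}.

This applies to $a$, and gives $c\in N\setminus A$. The derivation $d_c$ is
nonprincipal, and it vanishes on the characteristic subgroup
$H=\langle a\rangle Y$ of index two. Therefore $C_E(a)$ is not free over $P/H$.
As its fixed space is a line, $C_E(a)=V$. It follows that $c^{t_i}=cv$, and
that $X=a-1$ acts on $E$ as a single Jordan block. The subgroups $EX^i$ are
characteristic, and $W=EX$.

Since $a$ acts nontrivially on the plane $E/EX^2$, exactly one of $t_1$ and
$t_2$ does. So $\Aut(P)$ cannot interchange the two classes of noncentral
involutions of $Q$. Hence $t_1^2,t_2^2\in N$.

\emph{Step 3: a central decomposition.}
Put $P_0=\langle t_1,t_2\rangle$. By Step~2, $P_0N/N$ has order at most $m$, so
$P/N=P_0N/N\times Y/N$. Hence $Y\cap\Phi=N$. By Lemma~\ref{bound}(i), this
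means that $C_Y(Z^*)=N$, and so $Y=Z^*N$. Let $K/Z$ be a complement to
$(Z^*\cap N)/Z$ in $Z^*/Z$. Then $Y=KN$ and $Z(K)=K\cap N=Z$. By
Lemma~\ref{factor}, $P=KC_P(K)$. We may therefore choose the lifts $t_1,t_2$ in
$C_P(K)$. As $N\le\Phi$, we have $P=P_0K$.

By Lemma~\ref{bound}(ii), $c^2$ generates $Z$. Raising the identity
\begin{equation}\label{conj}
 a^{t_1}=t_2^2\,a^{-1}t_1^2
\end{equation}
to the power $m/2$, we get $c\equiv c^{-1}(t_1^2t_2^2)^{m/2}$ modulo $E$. Since
$4$ divides $m/2$ and $N^4\le Z^2$, it follows that $c^2\in Z^2E\cap Z=Z^2V$.
Hence $Z=V$, $A=E$, $c^2=v$ and $c^{t_i}=c^{-1}$. Thus $K$ is extraspecial or
equal to $V$. Moreover $P/P_0$ is elementary abelian, so $N\le P_0$ and
$|P_0:N|=m$.

\emph{Step 4: the case $n\ge5$.}
The operator $\pi=a+a^{-1}=X^2a^{-1}$ is a $P$-endomorphism of $E$ vanishing on
$V$. The subgroup $\langle c\rangle K$ is normal in $P$, and
$Y/\langle c\rangle K\cong E/V$. So $\pi$ extends to a $P$-equivariant
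homomorphism $Y\to E$. By Lemma~\ref{schreier}(iii), there is a derivation
$\delta_0:P\to E$ with $\delta_0|_E=\pi$.

Put $j=\lfloor(n-1)/2\rfloor\ge2$ and $\delta(g)=\delta_0(g)\pi^{j-1}$. This
derivation takes values in $F=EX^{2j-2}$. Its restriction $\pi^j$ to $E$
vanishes on $F$, because $4j-2\ge2j+2\ge n$. The rank of $\pi^j$ is
$n-2j\in\{1,2\}$. By Lemma~\ref{outer}, the characteristic subgroup $F$ is
unsaturated.

\emph{Step 5: the case $n\le4$.}
Write $t_i^2=c^{\epsilon_i}f_i$ with $\epsilon_i\in\{0,1\}$ and $f_i\in E$. As
$t_i$ commutes with its square,
\begin{equation}\label{square}
 f_i(t_i+1)=\epsilon_iv .
\end{equation}
If both $f_i$ were in $W$, then $P_0/\langle c\rangle W$ would be a quotient of
the dihedral group of order $m$. But it has order $2m$. By symmetry, we may
assume that $f_1\notin W$. If $\epsilon_1=0$, then $E$ is free over
$\langle t_1J\rangle$ by Proposition~\ref{structure}, and \eqref{square} gives
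$f_1\in E(t_1+1)\le W$. Hence $\epsilon_1=1$. Since $v\in EX^2$, equation
\eqref{square} shows that $t_1$ is trivial on $E/EX^2$. Then $t_2$ is not, and
\eqref{square} forces $f_2\in W$.

By \eqref{conj}, we have $a^{t_1}=a^{-1}c^{1+\epsilon_2}f$, where
$f=f_1+f_2a^{-1}\notin W$. Taking $(m/2)$th powers and using
$c^{t_1}=c^{-1}$, we obtain $fX^{m/2-1}=0$. Thus $X^{m/2-1}=0$ on $E$, that is,
$n<m/2$. So the relation $a^{m/2}=1$ of $Q$ imposes no condition on
derivations, and \eqref{count} gives
\[
 n=\dim N/Z=\dim\Der(Q,E)=\dim C_E(t_1)+\dim C_E(t_2).
\]
Each summand is at least $n/2$. Hence $n$ is even and $C_E(t_2)=E(t_2+1)$. We
conclude that $n=4$ and $m\ge16$.

Put $t=t_1$, $\epsilon=\epsilon_2$ and $e_i=f_1X^{i-1}$. Then $e_4=v$ and
$e_1t=e_1+e_4$. On $E$ we have $Xt=t(a^{-1}-1)=t(X+X^2+X^3)$. This gives
$e_2t=e_2+e_3+e_4$ and $e_3t=e_3$. Therefore $e_3(t_2+1)=v$, and by
\eqref{square} there is $w\in E$ with $f_2+\epsilon e_3=w(t_2+1)$. We replace
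$t_2$ by $t_2w$. This changes neither $c$ nor the action on $E$, and it yields
$t_2^2=(ce_3)^\epsilon$. Now $P_0$ satisfies the relations of $R_{m,\epsilon}$
and has order $32m$. Thus $P$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
(i) Assume that all characteristic elementary abelian subgroups are saturated.
Then $Z\le\Phi$ by Lemma~\ref{easy}(i), so Section~\ref{sec:structure} applies.
By Propositions~\ref{free}, \ref{indextwo}, \ref{lift} and~\ref{maxclass},
either $P$ is exceptional or $Z=\Phi$ is cyclic. In the latter case $P$ is
extraspecial by Lemma~\ref{easy}(ii). The converse follows from
Lemmas~\ref{extra}, \ref{allsat} and~\ref{inside}.

(ii) Let $\alpha$ be a quadratic involution. The normal subgroup $F=[P,\alpha]$
is abelian by the three subgroups lemma, and $[g,\alpha]^2=[g,\alpha^2]=1$ for
all $g$. Thus $F$ is elementary abelian and $\alpha\in D_F(P)$. So we must show
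that the listed groups are exactly those in which every normal elementary
abelian subgroup is saturated.

The groups $M_1$ and $R_{m,\epsilon}$ have this property by
Lemmas~\ref{allsat} and~\ref{inside}. The groups $D_8$, $Q_8$ and
$D_8\circ Q_8$ are the extraspecial groups without elementary abelian subgroups
of order eight. Their centers are saturated. Let $F$ be a normal four-subgroup
of one of them, and let $\delta\in\Der(P/F,F)$. For $g\notin C_P(F)$ we have
$\delta(g)(g+1)=\delta(g^2)=0$, so $\delta(g)\in Z$. These elements generate
$P$, so $\alpha_\delta$ is inner by Lemma~\ref{factor}.

Now let $P$ be outside the list. By (i), we may assume that it is extraspecial
or exceptional, with $Z=\langle v\rangle$. If $P=M_0$, then
$F=\langle y\rangle E$ is elementary abelian of order eight and
$P/F=\langle aF\rangle$ has order four. The derivation with value $y\notin P'$
at $a$ shows that $F$ is unsaturated.

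In the other cases there are commuting involutions $x_1,x_2$ with
$[P,x_1]=[P,x_2]=Z$ and $x_2\notin\langle x_1\rangle P'$. If $P$ is
extraspecial, we take them in an elementary abelian subgroup of order eight
containing $Z$. If $P=P_0\circ K$ with $|K|>2$, we take $x_1=e$ or $x_1=e_3$,
according to the type of $P_0$. For $x_2$ we take the involution among $k$ and
$kc$, where $k\in K\setminus Z$. Write $[g,x_i]=v^{\lambda_i(g)}$ with
homomorphisms $\lambda_i:P\to\mathbb F_2$, and put $F=\langle x_1,x_2,v\rangle$.
Imitating the Eichler transformations of orthogonal geometry, we set
\[
 \delta(g)=\lambda_2(g)x_1+\lambda_1(g)x_2+\lambda_1(g)\lambda_2(g)v .
\]
Both $\delta(gh)-\delta(g)-\delta(h)$ and $\delta(g)h-\delta(g)$ equal
$(\lambda_1(g)\lambda_2(h)+\lambda_2(g)\lambda_1(h))v$. So $\delta$ is a
derivation, and it vanishes on $F$. If $\lambda_1(g)=1$, then
$\delta(g)\notin P'$. Hence $F$ is unsaturated.
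\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
If $P$ is exceptional, we take the normal closure of the involution in
Proposition~\ref{closure}. Otherwise $P$ has an unsaturated characteristic
elementary abelian subgroup $F$, by Lemma~\ref{easy}(i) if $P$ is abelian and
by Theorems~\ref{odd} and~\ref{two} if it is not. Then we take $D_F(P)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
The condition is clearly necessary. Assume that $O_p(\Out(P))\ne1$. Then $P$ is
not elementary abelian. By Theorems~\ref{normal} and~\ref{odd} and
Lemma~\ref{extra}, only $P\cong D_8$ remains. In this case $\Aut(P)\cong D_8$
has two normal four-subgroups, and only one of them is $\Inn(P)$.
\end{proof}

\section{A saturated subgroup which is not self-centralizing}\label{sec:example}

K{\i}zmaz asked whether, for odd $p$, a maximal normal elementary abelian
subgroup $E$ can be saturated with $C_P(E)>E$, and he found no example among
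the small groups he tested \cite[Section~5]{Kizmaz}. Examples exist for every
odd prime.

\begin{proposition}
Let $p$ be odd. There is a group $P$ of order $p^{p^2+4}$ with a saturated
maximal normal elementary abelian subgroup $E$ such that $|C_P(E):E|=p$.
\end{proposition}
\begin{proof}
Let $\mathbb K=\F(\omega)$ with $\omega^p=\omega+1$, a field of degree $p$ over
$\F$. Put $E=\mathbb K[X]/(X^p)$ and $v=X^{p-1}$. Let
\[
 G_0=\langle w,x\mid w^{p^2}=x^p=1,\ w^x=w^{1+p}\rangle,\qquad
 G=G_0\rtimes\langle\sigma\rangle,
\]
where $\sigma$ has order $p$, $w^\sigma=wx$ and $x^\sigma=x$. Let $x$ and $w$
act on $E$ as multiplication by the truncated exponentials $\exp X$ and
$\exp(\omega X)$, and let $\sigma$ raise the coefficients to the power $p$.
This is an action of $G$. Its kernel is the central subgroup
$U=\langle w^p\rangle$, and $C_E(w)=C_E(x)=\mathbb Kv$.

A pair $(\xi,\eta)$ gives the values at $w$ and $x$ of a derivation
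$G_0\to E$ exactly when
\[
 \eta X^{p-1}=0,\qquad \xi\bigl((x-1)-(w-1)^{p-1}\bigr)=\eta(w-1).
\]
The coefficient of $\xi$ is a unit times $X$, so the solutions form a
$\mathbb K$-space of dimension $p$. Thus $b_{G_0}(E)=0$, and $H^1(G_0,E)$ is a
$\mathbb K$-line on which $\sigma$ acts semilinearly. As $\mathbb Kv$ is free
over $\F\langle\sigma\rangle$, the group $H^1(G,E)$ embeds in the fixed points
of $\sigma$ on this line. Hence $h_G(E)\le1$.

We next construct an extension of $G_0$ by $E$. Let $H=\langle\tilde w\rangle E$,
where $\tilde w$ acts as $w$ and $\tilde w^{p^2}=v$. Put $y=\tilde w^p$, and
let $e\in E$ be the constant polynomial $-1$. Define $\phi$ by $\phi|_E=x$ and
$\phi(\tilde w)=\tilde wye$. Then
\[
 \phi(\tilde w)^p=y\cdot\bigl(v+e(w-1)^{p-1}\bigr)=y\cdot(1-\omega^{p-1})v .
\]
So $\phi$ is an automorphism of $H$, and $\phi(y)\ne y$ because
$\omega\notin\F$. Since $p$ is odd,
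$\phi^p(\tilde w)=\tilde w\cdot\bigl(v+e(x-1)^{p-1}\bigr)=\tilde w$. Thus
$H\rtimes\langle\phi\rangle$ is an extension of $G_0$ by $E$. Let
$\kappa_0\in H^2(G_0,E)$ be its class.

By Lemma~\ref{schreier}(i), restriction $H^2(G_0,E)\to H^2(U,E)\cong E$ is
injective. It commutes with $\sigma$ and maps $\kappa_0$ to $y^p=v$, so
$\sigma$ fixes $\kappa_0$. Choose $\tau\in\mathbb K$ of trace one. The
corestriction of $\tau\kappa_0$ to $G$ restricts to $\kappa_0$. Let $P$ be the
corresponding extension of $G$ by $E$.

We have $C_P(E)=\langle y\rangle E$ and $y^p\ne1$, so $E$ is a maximal normal
elementary abelian subgroup. The derivation $d_y:G\to E$ vanishes at $w$ but
not at $x$. As $C_E(w)=C_E(x)$, it is not principal. Hence its class spans
$H^1(G,E)$, and $E$ is saturated.
\end{proof}

\end{document}
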